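\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sh}{\mathsf h}
\newcommand{\sk}{\mathsf k}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}

\begin{document}
\title{On Lempert's theorem about fiberwise constructions of hermitian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lempert proved that no functorial fiberwise rule turns all positively curved metrics on $O_{\bP E}(1)$ into
semipositively curved hermitian metrics on the vector bundle $E$. We give a short proof, over any projective
manifold of positive dimension and in any rank $r\ge2$. The metric on which every rule fails is defined by a
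single polynomial, and its curvature is positive because the polynomial is a sum of squares.
\end{abstract}
\maketitle

\section{Introduction}

The theorem in the title grew out of Griffiths' conjecture on ample vector bundles.

Let $E\to S$ be a holomorphic vector bundle over a compact complex manifold. The hyperplanes $P$ in the fibers
$E_s$ form a manifold $\bP E$, and the quotients $E_s/P$ form a line bundle $O_{\bP E}(1)\to\bP E$. The bundle
$E$ is ample exactly when $O_{\bP E}(1)$ carries a metric $k$ of positive curvature. Griffiths conjectured that
$E$ then carries a hermitian metric $h$ of positive curvature \cite{G69}. Over curves this is a theorem of
Umemura \cite{U73}. Over surfaces counterexamples have recently appeared: Du and Xie give one on an abelian
surface \cite{DX26}, and the preprint \cite{O26} gives others on $\bP^1\times\bP^1$.

One may try to obtain $h$ from $k$ one fiber at a time, by a rule that uses only the linear structure of the
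fiber. Berndtsson's positively curved metric on $E\otimes\det E$ arises in this manner \cite{B09}, and Lempert
studied such a rule for $E$ itself in \cite{L24}. In \cite{L26} Lempert showed that for $E$ itself all such
rules fail. They fail over every projective base of positive dimension, even over curves, where the conjecture
is true.

The purpose of this note is to simplify his proof. We keep three of his ideas. First, on a sufficiently
symmetric norm and on its linear images, a functorial rule is determined up to one constant. Second, a linear
map may contract the symmetric norm without contracting the Euclidean norm. Third, this can be played against
the maximum principle. (Lempert relates these ideas to an earlier theorem of his on hermitian ellipsoids, see
\cite[section 2]{L26}.)

Most of the work in \cite{L26} goes into building $k$. A smoothed $l^\infty$ norm, a linear image of it, and a
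hermitian norm are joined over a ball by a regularized maximum. The result is then grafted into a bundle over
$S$, with the help of a high power of a line bundle whose metric has been flattened on a ball. We replace all
this by one formula, \eqref{G} below. The observation that makes this possible is Lemma \ref{squares}: for a
suitable symmetric quartic $q$, the contraction $A$ can be chosen so that $q-q\circ A$ is a sum of squares.

\section{Definitions and the theorem}

Our conventions are those of \cite{L26}. A metric on a complex vector space is the square of an inner product
norm. A metric on a holomorphic vector bundle $E$ is a function $h:E\to\bR$ that is a metric on each fiber; no
regularity is assumed. We write $h^*$ for the dual metric on $E^*$. We call $h$ semipositively curved if $h^*$
is plurisubharmonic, and positively curved if $h^*$ is smooth and, off the zero section, strongly
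plurisubharmonic. On a line bundle the latter amounts to the usual condition, that $\log h^*(\sigma)$ be smooth
and strongly plurisubharmonic for local holomorphic frames $\sigma$ of the dual bundle.

For a vector space $V$, let $\sH_V$ consist of the metrics on $V$, and $\sK_V$ of the positively curved metrics
on $O_{\bP V}(1)$. Both kinds of metrics can be pulled back along an isomorphism $\phi:V'\to V$, which gives
maps $\phi_\sH:\sH_V\to\sH_{V'}$ and $\phi_\sK:\sK_V\to\sK_{V'}$. A map $\Psi:\sK_{\bC^r}\to\sH_{\bC^r}$,
continuous or not, is equivariant if $\Psi\circ\phi_\sK=\phi_\sH\circ\Psi$ for all $\phi\in\GL(\bC^r)$. In this
case, when $\dim V=r$, the map $\Psi_V=\psi_\sH^{-1}\circ\Psi\circ\psi_\sK:\sK_V\to\sH_V$ is the same for all
isomorphisms $\psi:\bC^r\to V$, and
\begin{equation}\label{natural}
\Psi_{V'}\circ\phi_\sK=\phi_\sH\circ\Psi_V\qquad\text{for all isomorphisms }\phi:V'\to V.
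\end{equation}
If $E\to S$ has rank $r$ and $k$ is a positively curved metric on $O_{\bP E}(1)$, then $\Psi k$ stands for the
metric on $E$ that equals $\Psi_{E_s}\big(k|O_{\bP E_s}(1)\big)$ on $E_s$.

\begin{thm}[Lempert]\label{main}
For every projective manifold $S$ of positive dimension and every $r\ge2$, one can find a holomorphic vector
bundle $E\to S$ of rank $r$ and a positively curved metric $k$ on $O_{\bP E}(1)$ with the following property:
whatever the equivariant map $\Psi:\sK_{\bC^r}\to\sH_{\bC^r}$, the metric $\Psi k$ is not semipositively curved.
\end{thm}

The proof will show that one can take $E=\Lambda^{\oplus r}$ with any very ample line bundle $\Lambda\to S$, and
that $k$ can be taken real analytic.

\section{Dual metrics}

This section recalls two standard matters. The point of view is Kobayashi's \cite{K75}.

If $P\subset V$ is a hyperplane, $(V/P)^*$ is the line in $V^*$ that annihilates $P$. Thus the dual of
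$O_{\bP V}(1)$ is the tautological bundle of lines in $V^*$, and the dual $\sk^*$ of $\sk\in\sK_V$ can be viewed
as a function on $V^*$. Given an equivariant $\Psi$, put
\[
\Phi(\sk^*)=(\Psi_V\sk)^*,
\]
a metric on $V^*$. Let $T:V'^*\to V^*$ be an isomorphism and $\phi:V'\to V$ the inverse of its transpose.
Together $T$ and $\phi$ preserve the duality pairing, so that $(\phi_\sK\sk)^*=\sk^*\circ T$ and
$(\phi_\sH\sh)^*=\sh^*\circ T$ for $\sh\in\sH_V$. Therefore \eqref{natural} becomes
\begin{equation}\label{equiv}
\Phi(\sk^*\circ T)=\Phi(\sk^*)\circ T.
\end{equation}

Next, if $L\to X$ is a holomorphic line bundle, sections of $L^2$ can be viewed as functions on $L^*$,
quadratic on the fibers.

\begin{prop}\label{FS}
Suppose that holomorphic sections $f_1,\dots,f_m$ of $L^2$ have no common zero, and that
$f=(f_1:\dots:f_m):X\to\bP^{m-1}$ is an embedding. Then $g=\big(\sum|f_\nu|^2\big)^{1/2}$ is the dual of a
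positively curved metric on $L$.
\end{prop}

\begin{proof}
Clearly $g$ is a smooth metric on $L^*$. If $\sigma$ is a local holomorphic frame of $L^*$, then
$2i\partial\bar\partial\log g(\sigma)=i\partial\bar\partial\log\sum|f_\nu(\sigma)|^2$ is the pullback by $f$ of
the Fubini--Study form, hence positive.
\end{proof}

\section{A quartic}

Fix $r\ge2$. We write $\|\ \|$ for Euclidean norms and for the associated operator norms, and set
$e=(1,0,\dots,0)\in\bC^r$. With $n=r(r+1)/2$, let
\[
\mu(\xi)=(\xi_i\xi_j)_{i\le j}\in\bC^n,\qquad
q(\xi)=\|\mu(\xi)\|^2=\sum_{i\le j}|\xi_i\xi_j|^2,\qquad\xi\in\bC^r.
\]
Think of $\bC^r$ as the dual of a space $V$. Since $\mu$ induces the Veronese embedding, Proposition \ref{FS}
shows that $\sqrt q$ is the dual of an element of $\sK_V$. In particular, $\Phi(\sqrt q)$ makes sense.

\begin{lem}\label{symmetry}
For every equivariant $\Psi$ there is a $c>0$ such that
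\[
\Phi(\sqrt q\circ T)(\xi)=c\|T\xi\|^2,\qquad T\in\GL(\bC^r),\quad\xi\in\bC^r.
\]
\end{lem}

\begin{proof}
Changing the sign of a coordinate or permuting the coordinates leaves $q$ unchanged. By \eqref{equiv} the same
is true of the metric $\Phi(\sqrt q)(\xi)=\sum a_{ij}\xi_i\bar\xi_j$. The sign changes force $a_{ij}=0$ for
$i\neq j$, and the permutations force all $a_{ii}$ to be equal. This settles the case $T=I$, and \eqref{equiv}
gives the rest.
\end{proof}

\begin{lem}\label{squares}
There are $A\in\GL(\bC^r)$ and holomorphic quadratic forms $p_1,\dots,p_n$ on $\bC^r$ such that
\[
\|Ae\|^2=\frac98\qquad\text{and}\qquad q(\xi)-q(A\xi)=\sum_{\nu=1}^n|p_\nu(\xi)|^2.
\]
\end{lem}

\begin{proof}
We use a variant of the map in the proof of \cite[Theorem 4.1]{L26}. For $t\in\bR$ let
\[
A_t\xi=\tfrac34(\xi_1,\xi_1,0,\dots,0)+t\,(0,\xi_2,\dots,\xi_r).
\]
Then $\|A_te\|^2=9/8$, and $A_t$ is invertible if $t\ne0$. Expanding the components of $\mu(A_t\xi)$ in the
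monomials $\xi_i\xi_j$, we obtain
\[
\mu(A_t\xi)=B_t\,\mu(\xi)
\]
with an $n\times n$ matrix $B_t$ that depends polynomially on $t$. Three components of $\mu(A_0\xi)$ are equal
to $\frac9{16}\xi_1^2$, and any others vanish. So $B_0$ has a single nonzero column, and
\[
\|B_0\|^2=3\Big(\frac9{16}\Big)^2=\frac{243}{256}<1.
\]
Fix $t>0$ so small that $\|B_t\|<1$, and let $A=A_t$. The hermitian matrix $I-B_t^*B_t$ is positive definite.
If $C$ is its positive square root, then
\[
q(\xi)-q(A\xi)=\|\mu(\xi)\|^2-\|B_t\mu(\xi)\|^2=\|C\mu(\xi)\|^2,
\]
and we take the components of $C\mu$ for the $p_\nu$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Embed $S$ in some $\bP^N$ so that it passes through $(1:0:\dots:0)$. Write the homogeneous coordinates as
$z=(z_0,z')$, where $z'=(z_1,\dots,z_N)$. Let $E=O_{\bP^N}(1)^{\oplus r}|S$, so that
\[
E^*_{[z]}=\{z\otimes\xi:\xi\in\bC^r\},\qquad [z]\in S.
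\]
Thus $\bP E=S\times\bP^{r-1}$, and the fiber of $O_{\bP E}(1)^*$ over $([z],[\xi])$ is spanned by $z\otimes\xi$.
Holomorphic polynomials of bidegree $(2,2)$ in $(z,\xi)$ define sections of $O_{\bP E}(1)^2$.

With $A$ and $p_\nu$ from Lemma \ref{squares}, set
\begin{equation}\label{G}
g(z\otimes\xi)=\Big(\|z\|^4q(A\xi)+100\,\|z'\|^4\big(q(\xi)-q(A\xi)\big)\Big)^{1/2}.
\end{equation}
Then $g^2$ is the sum of the squared moduli of the polynomials
\[
z_az_b(A\xi)_i(A\xi)_j\quad(a,b\ge0,\ i\le j)\qquad\text{and}\qquad
10z_az_b\,p_\nu(\xi)\quad(a,b\ge1,\ 1\le\nu\le n).
\]
As $A$ is invertible, the first group alone spans all polynomials of bidegree $(2,2)$. Hence the map that the
two groups define together is the Segre--Veronese embedding of $\bP^N\times\bP^{r-1}$, followed by a linear
embedding. It restricts to an embedding of $\bP E$. By Proposition \ref{FS}, $g=k^*$ for a positively curved
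metric $k$ on $O_{\bP E}(1)$.

Now take any equivariant $\Psi$, let $h=\Psi k$, and let $c$ be as in Lemma \ref{symmetry}. The set
\[
S_0=\{w\in\bC^N:(1:w)\in S\}
\]
is a closed submanifold of $\bC^N$ that contains $0$. For $w\in S_0$ define an isomorphism
$T_w:\bC^r\to E^*_{(1:w)}$ by $T_w\xi=(1,w)\otimes\xi$, and put $u(w)=h^*(T_we)$. By \eqref{equiv},
\[
u(w)=\Phi(g\circ T_w)(e).
\]
From \eqref{G} we read off that $g\circ T_0=\sqrt q\circ A$. If $\|w\|=1/3$ and $z=(1,w)$, then
$\|z\|^4=100\|z'\|^4=100/81$. The terms $q(A\xi)$ in \eqref{G} then cancel, and
$g(T_w\xi)=\frac{10}9\sqrt{q(\xi)}=\sqrt{q}\big(\sqrt{10/9}\,\xi\big)$. Lemma \ref{symmetry} therefore gives
\begin{equation}\label{peak}
u(0)=c\|Ae\|^2=\frac98\,c>\frac{10}9\,c=u(w)\qquad\text{for all } w\in S_0\text{ with }\|w\|=1/3.
\end{equation}

Suppose $h$ were semipositively curved. Since $w\mapsto T_we$ is a holomorphic section of $E^*$, the function
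$u$ would be plurisubharmonic on $S_0$, and in particular upper semicontinuous. Its maximum over the compact set
$\{w\in S_0:\|w\|\le1/3\}$ would be attained on a nonempty compact set $Z$. By \eqref{peak}, $Z$ lies in the open
ball $\|w\|<1/3$, so by the maximum principle it is open in $S_0$. Thus $Z$ would be a compact complex
submanifold of $\bC^N$ of positive dimension, which is impossible. Hence $\Psi k$ is not semipositively
curved.\qed

\end{document}
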